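\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\beur}{{\mathbf B}}
\newcommand{\Mop}{{\mathbf M}}
\newcommand{\Eop}{{\mathbf E}}
\newcommand{\Top}{{\mathbf T}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\spec}{\beta_{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Exact norms for the hyperbolic Beurling operator]
{Exact norms for the Beurling operator of the hyperbolic plane}
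\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We show that Hedenmalm's Beurling operator for the
hyperbolic plane has $L^p$ norm exactly $p-1$ for $p\ge70$, and that its $L^2$
norm is $2.127\ldots$, a number determined by the digamma function. We also
extend his two-sided $L^p$ estimate to the full range of power weights, and
evaluate the best constant for a nondegenerate interval of weights at each $p$.

\section{Introduction and summary of results}

\noindent{\bf Outline of the paper.}
After some notation, we recall the hyperbolic Beurling operator
$\beur^\downarrow$ of Hedenmalm \cite{Hed}, his two-sided estimate, and the
problem of computing the norm. Next, we find a large class of weights which
leave the $L^p$ norm of the planar Beurling transform unchanged. By means of
the Poisson formula, we write $\beur^\downarrow$ as an average of planar
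transforms carrying such weights. This gives the exact norm for large $p$
(Theorem \ref{thm-norm}). We then extend the two-sided estimate to all power
weights for which $\beur^\downarrow$ is bounded (Theorem \ref{thm-two}). For
$p=2$, Laguerre expansions give both best constants for every such weight
(Theorem \ref{thm-L2}). The last section puts the results in geometric form
and lists the cases that remain open.

\head{The planar Beurling transform}
We write $z=x+\imag y$, $w=u+\imag v$, and $\diff A(z)=\diff x\diff y/\pi$.
The Wirtinger derivatives are $\partial,\dbar$, and $\Delta=\partial\dbar$.
Throughout, $1<p<+\infty$, $p'=p/(p-1)$, and $p^*=\max\{p,p'\}$. The operator
$$\beur[f](z)=-\pv\int_\C\frac{f(w)}{(z-w)^2}\,\diff A(w)$$
is unitary on $L^2(\C)$, equals its own transpose, and takes $\dbar G$ to
$\partial G$ for test functions $G$. Its norm $B(p)=B(p')$ on $L^p(\C)$ is the
best constant in
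\begin{equation}
\|\partial G\|_{L^p(\C)}\le B(p)\,\|\dbar G\|_{L^p(\C)},
\qquad G\in C_0^\infty(\C).
\label{eq-flat}
\end{equation}
Iwaniec's conjecture was recently proved in \cite[Corollary 2]{Iw}:
\begin{equation}
B(p)=p^*-1.
\label{eq-Iw}
\end{equation}
Our arguments compare various norms with $B(p)$; we use \eqref{eq-Iw} only to
insert its value.

\head{Weighted spaces}
On the upper half plane $\C_+$, we let $L^p_q$ be the Lebesgue space with norm
$$\|f\|_{p,q}=\bigg(\int_{\C_+}|f|^py^q\,\diff A\bigg)^{1/p}.$$
Its dual under the pairing $\int fg\,\diff A$ is $L^{p'}_{-q/(p-1)}$. We need
one standard estimate of Hardy type.

\begin{lem}
Let $(a,b)$ be $(1,0)$ or $(0,1)$. The operator with kernel
$y^av^b|z-w|^{-1}|z-\bar w|^{-2}$ is bounded on $L^p_q$ for
$-1-ap<q<(1+b)p-1$.
\label{lem-schur}
\end{lem}

\begin{proof}
The integral of the kernel with respect to $x$ is at most
$$k(y,v)=\frac{Cy^av^b}{(y+v)^2}\log\frac{2(y+v)}{|y-v|},$$
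which is homogeneous of degree $-1$. By Young's inequality in $x$ and
Minkowski's inequality in $y$, the norm is at most
$\int_0^\infty k(1,v)v^{-(q+1)/p}\diff v$. This is finite in the stated range.
\end{proof}

\head{The integral means spectrum}
For $\varphi$ univalent in the unit disk $\D$ and $\tau$ real, put
$$\beta_\varphi(\tau)=\inf\bigg\{\beta>0:\,
\int_\D|\varphi'|^\tau(1-|z|)^{\beta-1}\diff A<+\infty\bigg\},\qquad
\spec(\tau)=\sup_\varphi\beta_\varphi(\tau).$$
The Koebe function shows that $\spec(\tau)\ge\max\{3\tau-1,-\tau-1\}$, and it
is known that $0<\spec(\tau)<+\infty$ for all $\tau\ne0$ (see \cite{Mak} and
\cite[Chapter 8]{Pom}).

\section{The norm problem for the hyperbolic Beurling operator}

\noindent{\bf Hedenmalm's theorem.}
For functions on $\C_+$, let $\Mop[f]=yf$, and
\begin{align*}
\beur^\downarrow[f](z)&=\pv\int_{\C_+}
\bigg[\frac1{(z-\bar w)^2}-\frac1{(z-w)^2}\bigg]f(w)\,\diff A(w),\\
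\Eop[f](z)&=\int_{\C_+}\frac{x-u}{|z-w|^2|z-\bar w|^2}\,f(w)\,\diff A(w).
\end{align*}
The main theorem of \cite{Hed} says that $\beur^\downarrow$ is bounded on
$L^p_p$, and that for $q=p$ the estimate
\begin{equation}
K^{-1}\big\|f+4\imag\Eop\Mop[f]\big\|_{p,q}
\le\big\|\beur^\downarrow[f]\big\|_{p,q}
\le K\big\|f+4\imag\Eop\Mop[f]\big\|_{p,q}
\label{eq-two}
\end{equation}
holds with the best constant $K=B(p)$. Because of the term
$4\imag\Eop\Mop[f]$, this does not determine the norm of $\beur^\downarrow$,
even now that $B(p)$ is known. Let $N(p,q)$ be the best constant in
$$\big\|\beur^\downarrow[f]\big\|_{p,q}\le N(p,q)\,\|f\|_{p,q},
\qquad f\in C_0^\infty(\C_+).$$
The value of $N(p,p)$ is left open in \cite{Hed}, where it is called
$B_2^\downarrow(p)$ and the bound $N(2,2)\le5$ is noted. The optimal range of
$q$ is left open there as well. We shall see that for $p\ge70$, {\em the
correction term may be dropped from the upper estimate with no loss in the
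constant}, whereas for $p<(3+\sqrt5)/2$ it may not.

The range will turn out to be
\begin{equation}
-1<q<2p-1.
\label{eq-range}
\end{equation}
This interval is familiar from the weighted regularity theory of the Dirichlet
Laplacian (see \cite{Kry}, \cite{LV}), and we claim no novelty for boundedness
alone. That theory does not give best constants. Exact norms of some related
unweighted operators on the disk are found in \cite{KMZ}.

For $z$ in a compact subset of $\C_+$ and $w$ away from it, the kernels of
$\beur^\downarrow$ and $\Eop\Mop$ are $O(v(1+|w|)^{-3})$. Under
\eqref{eq-range}, this function lies in the dual of $L^p_q$. Both operators
are therefore continuous from $L^p_q$ to $L^p_{\rm loc}(\C_+)$, and norm
bounds proved for test functions hold on all of $L^p_q$.

\head{Green potentials}
Let $\calF$ consist of the functions $F=y\Phi$, where $\Phi$ is smooth in the
closed half plane and $\nabla^k\Phi=O((1+|z|)^{-2-k})$ for $k=0,1,2$. If
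$F\in\calF$, then $f=\Delta F=O((1+|z|)^{-3})$, so that $f\in L^p_q$ under
\eqref{eq-range}. Moreover,
$$F(z)=\int_{\C_+}\log\bigg|\frac{z-w}{z-\bar w}\bigg|^2f(w)\,\diff A(w),$$
since the difference of the two sides is bounded, harmonic, and zero on $\R$.
Every $f\in C_0^\infty(\C_+)$ arises in this way, because its Green potential
is smooth on $\C$, odd in $y$, and of the form $\sum_{k\ge1}c_k\im z^{-k}$
near infinity. Differentiation gives $\beur^\downarrow[f]=\partial^2F$ and
$8\Mop\Eop\Mop[f]=\partial F+\dbar F$. As in \cite{Hed}, we put
$G=y^2\partial\Phi=y\,\partial F+\frac\imag2F$, and obtain
\begin{equation}
\partial G=y\,\beur^\downarrow[f],\qquad
\dbar G=y\big(f+4\imag\Eop\Mop[f]\big).
\label{eq-G}
\end{equation}

\section{Weights which preserve the norm of the Beurling transform}

\noindent{\bf Admissible weights.}
A weight is a measurable function which is positive and finite almost
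everywhere. We call a weight $\omega$ on $\C$ {\em $p$-admissible} if
$$\int_\C|\beur[f]|^p\omega\,\diff A\le B(p)^p\int_\C|f|^p\omega\,\diff A,
\qquad f\in L^2(\C).$$
A weight on $\C_+$ is called $p$-admissible if it is the restriction of such
a weight. Constants are $p$-admissible, and the next lemma produces more
examples. The conformal transfer in (a) is that of \cite{BH}. The combination
of (a) with interpolation is the classical way of treating the Hilbert
transform with power weights (see \cite{GK}).

\begin{lem}
{\rm(a)} If $\omega$ is $p$-admissible and $\sigma$ is a M\"obius map, then
$(\omega\circ\sigma)|\sigma'|^{2-p}$ is $p$-admissible.

{\rm(b)} A weight which is an integral of $p$-admissible weights against a
positive measure is $p$-admissible.

{\rm(c)} $\omega$ is $p$-admissible if and only if $\omega^{-1/(p-1)}$ is
$p'$-admissible.

{\rm(d)} If $\omega_0,\omega_1$ are $p$-admissible, so is
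$\omega_0^{1-\theta}\omega_1^\theta$ for $0<\theta<1$.
\label{lem-adm}
\end{lem}

\begin{proof}
For $f\in L^2(\C)$, we have
$\beur[\overline{\sigma'}\,f\circ\sigma]=\sigma'\,\beur[f]\circ\sigma$.
Indeed, this is the chain rule when $f=\dbar G$ with
$G\in C_0^\infty(\C\setminus\{\sigma(\infty)\})$, and such $f$ are dense in
$L^2(\C)$. A change of variables gives (a). Part (b) is Tonelli's theorem.
Admissibility is equivalent to
$$\bigg|\int_\C g\,\beur[f]\,\diff A\bigg|\le
B(p)\,\|f\omega^{1/p}\|_{L^p(\C)}\|g\omega^{-1/p}\|_{L^{p'}(\C)},
\qquad f,g\in L^2(\C),$$
and the left hand side is symmetric in $f$ and $g$. This gives (c). Part (d)
is interpolation with change of measure \cite{SW}. It suffices to take $f,g$
bounded and supported on a bounded set where
$\omega_0^{\pm1},\omega_1^{\pm1}$ are bounded, and to apply the three lines
theorem to
$\tau\mapsto\int g\rho^{\tau-\theta}\,\beur[f\rho^{\theta-\tau}]\,\diff A$,
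with $\rho=(\omega_1/\omega_0)^{1/p}$.
\end{proof}

\head{Riesz potentials}
By (a), the weight $|z-t|^{2p-4}$ is $p$-admissible for each $t\in\C$. By (b),
then, so is every weight of the form
\begin{equation}
\int_\C|z-t|^{\alpha-2}\,\diff\nu(t),\qquad \alpha=2p-2,\quad\nu\ge0.
\label{eq-riesz}
\end{equation}
With $\nu$ equal to length measure on $\R$, we see that $|y|^{2p-3}$ is
$p$-admissible for $p<\frac32$. Parts (c) and (d) now show that
\begin{equation}
|y|^s\ \text{is $p$-admissible for}\ p\ge3,\ \ 0\le s\le p-3.
\label{eq-power}
\end{equation}
When $p$ is close to $1$, the class \eqref{eq-riesz} is very large.

\begin{lem}
Given $\delta,M>0$, the following holds for all $p$ sufficiently close to $1$.
If $\delta\le\beta\le1-\delta$ and $\delta\le\gamma\le2-\delta$, and if
$\phi\in C^1(\C_+)$ is real with $|\phi|+y|\nabla\phi|\le M$, then
$$W(z)=y^{-\beta}|z|^{\beta-\gamma}\e^{\phi(z)}$$
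is $p$-admissible on $\C_+$.
\label{lem-riesz}
\end{lem}

\begin{proof}
Extend $W$ by $W(\bar z)=W(z)$, and assume that $\alpha=2p-2<\delta\le\frac12$.
For $z\notin\R$, put $d=|y|/2$ and
$$\nu(z)=\int_\C\frac{W(z)-W(w)}{|z-w|^{2+\alpha}}\,\diff A(w).$$
With $C$ depending only on $\delta$ and $M$, we have
$|W(w)-W(z)|\le CW(z)|w-z|/d$ for $|w-z|\le d$, and
$$\int_{|w-z|>d}\frac{W(w)}{|z-w|^2}\,\diff A(w)\le CW(z).$$
To check the second bound, we may take $\phi=0$ and $|z|=1$. The region
$|w-z|>\frac12$ contributes at most $C\le CW(z)$, since $\beta<1$ and
$0<\gamma<2$. In the remaining region, $W(w)\le C|v|^{-\beta}$, and by scaling
the integral of $|v|^{-\beta}|z-w|^{-2}$ over $|w-z|>d$ is a multiple of
$|y|^{-\beta}$, finite since $0<\beta<1$.

As $\int_{|w-z|>d}|z-w|^{-2-\alpha}\diff A(w)=2d^{-\alpha}/\alpha$, it follows
that
\begin{equation}
\nu(z)=d^{-\alpha}W(z)\bigg(\frac2\alpha+O(1)\bigg),
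\label{eq-nu}
\end{equation}
with $O(1)$ uniform in $z$ and $\alpha$. The same estimate holds with
$|W(z)-W(w)|$ in the integrand. In particular, $\nu>0$ if $\alpha$ is small.

It remains to recover $W$ from $\nu$. Let $\rho\in C_0^\infty(\C)$ and
$U=|z|^{\alpha-2}*\rho$. M.~Riesz's inversion formula
\cite[Chapter I]{Lan} states that
$$\int_\C\frac{U(z)-U(w)}{|z-w|^{2+\alpha}}\,\diff A(w)=c_\alpha\rho(z),
\qquad c_\alpha>0.$$
Since $\nabla^kU=O((1+|z|)^{\alpha-2-k})$ for $k=0,1$, the integral of the
absolute value of this integrand is $O((1+|z|)^{-2})$. Together with
\eqref{eq-nu}, this shows that $\int U\nu\,\diff A$ and
$c_\alpha\int W\rho\,\diff A$ are absolutely convergent double integrals.
Their integrands differ by a function antisymmetric in $z$ and $w$, so they
are equal. Hence $c_\alpha W=|z|^{\alpha-2}*\nu$, which is of the form
\eqref{eq-riesz}.
\end{proof}

\head{Three explicit weights}
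To get a numerical range of $p$, we use the polynomial
$$h(\zeta)=1+1.03\,\zeta+0.4\,\zeta^2.$$
Its two zeros have modulus $\sqrt{2.5}$.

\begin{lem}
Let $p\ge70$, $\alpha=2/(p-1)$, and $|\eta|=1$. In polar coordinates
$z=r\e^{\imag\theta}$, the weights
$$W_1=r^{-1}|\sin\theta|^{\alpha-1},\qquad
W_2=r^{-1}|h(\eta\e^{2\imag\theta})|^2,\qquad W_3=r^{-1}$$
are $p'$-admissible.
\label{lem-three}
\end{lem}

\begin{proof}
We know that $|y|^{2p'-3}=|y|^{\alpha-1}$ is $p'$-admissible. The map
$\sigma(z)=-1/z$ turns this weight into $W_1$. We may rotate $W_1$ and
integrate, so $r^{-1}(k*\nu)(2\theta)$ is $p'$-admissible for every nonzero
continuous $\nu\ge0$ on the circle. Here $k(\vartheta)$ is the multiple of
$|1-\e^{\imag\vartheta}|^{\alpha-1}$ with mean $1$. The choice $\nu=1$ gives
$W_3$.

The Fourier coefficients of $k$ are beta integrals, and for $n\ge0$ they obey
$\hat k(n+1)/\hat k(n)=(2n+1-\alpha)/(2n+1+\alpha)$. Put
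$$\Lambda_1=\frac1{\hat k(1)}=\frac{1+\alpha}{1-\alpha},\qquad
\Lambda_2=\frac1{\hat k(2)}=\Lambda_1\,\frac{3+\alpha}{3-\alpha}.$$
Since $|h(\e^{\imag\vartheta})|^2=2.2209+2.884\cos\vartheta+0.8\cos2\vartheta$,
we have $|h|^2=k*\nu$ with
$$\nu(\vartheta)=2.2209+2.884\,\Lambda_1\cos\vartheta
+0.8\,\Lambda_2\cos2\vartheta.$$
Both $\Lambda_2$ and
$\Lambda_1^2/\Lambda_2=(3+2\alpha-\alpha^2)/(3-2\alpha-\alpha^2)$ increase
with $\alpha$. As $\alpha\le\frac2{69}$,
$$\Lambda_2\le\frac{71\cdot209}{67\cdot205}<1.081,\qquad
\frac{\Lambda_1^2}{\Lambda_2}\le\frac{71\cdot205}{67\cdot209}<1.04.$$
Completing the square in $\cos\vartheta$, we get
$$\nu\ge2.2209-0.8\,\Lambda_2-\frac{2.884^2}{6.4}\,
\frac{\Lambda_1^2}{\Lambda_2}>2.2209-0.8648-1.352>0.$$
This gives $W_2$ for $\eta=1$, and a rotation gives it for all $\eta$.
\end{proof}

\section{An averaging identity}

\noindent{\bf Modified Beurling operators.}
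For $z\in\C_+$ and $\im t\ge0$, put
$$\zeta_t(z)=\frac{t-z}{t-\bar z},\qquad\text{so that}\quad
1-\zeta_t(z)=\frac{2\imag y}{t-\bar z}.$$
As a function of $t$, $\zeta_t(z)$ maps $\C_+$ conformally onto $\D$ and takes
$z$ to $0$. For $g$ bounded and holomorphic in $\D$, with $g(0)=1$, we define
$$\beur_g[f](z)=-\pv\int_{\C_+}\frac{g(\zeta_z(w))}{(z-w)^2}\,f(w)\,\diff A(w),
\qquad f\in C_0^\infty(\C_+).$$
The choice $g(\zeta)=1-\zeta^2$ gives $\beur^\downarrow$.

\head{Reproducing kernels}
Let $\chi_t(z)\,\diff\mu(t)$ stand for either of the two probability measures
$$\frac{y}{\pi|z-t|^2}\,\diff t\quad(t\in\R),\qquad\qquad
\frac{4y^2}{|z-\bar t|^4}\,\diff A(t)\quad(t\in\C_+),$$
given by the Poisson and Berezin kernels. Each reproduces the value at $z$ of
a bounded holomorphic function of $t\in\C_+$. We use this to factor
$g(\zeta_z(w))$ in the manner of a Schur multiplier.

\begin{prop}
Let $g(\zeta)=(1-\zeta)^kg_0(\zeta)$, where $k\ge0$ is real, $g_0$ is
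holomorphic and zero-free near the closed unit disk, and $g_0(0)=1$. Suppose
that for every $t$, the weight
$$\omega_t(z)=\chi_t(z)\,|g(\zeta_t(z))|^{-p}\,y^q$$
is $p$-admissible on $\C_+$. Then
$\|\beur_g[f]\|_{p,q}\le B(p)\|f\|_{p,q}$ for $f\in C_0^\infty(\C_+)$.
\label{prop-av}
\end{prop}

\begin{proof}
Put $\psi_t(z)=g(\zeta_t(z))$. Since $|t-\bar z|\ge y$, we have
$|\nabla\log\psi_t(z)|\le C/y$, uniformly in $t$. So for $z,w$ in a compact
subset of $\C_+$, the quotient $\psi_t(w)/\psi_t(z)$ is $1+O(|z-w|)$,
uniformly in $t$. It is holomorphic in $t$, and $\psi_z(z)=1$. Consequently,
$$g(\zeta_z(w))=\int\chi_t(z)\,\frac{\psi_t(w)}{\psi_t(z)}\,\diff\mu(t).$$
We subtract $1$ from both sides, which makes the kernels integrable, and apply
Fubini's theorem. The result is the identity
\begin{equation}
\beur_g[f](z)=\int\chi_t(z)\,\frac{\beur[\psi_tf](z)}{\psi_t(z)}\,\diff\mu(t),
\qquad z\in\C_+.
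\label{eq-av}
\end{equation}
By Jensen's inequality and the admissibility of $\omega_t$,
\begin{align*}
\|\beur_g[f]\|_{p,q}^p
&\le\int\!\!\int_{\C_+}|\beur[\psi_tf]|^p\omega_t\,\diff A\,\diff\mu(t)\\
&\le B(p)^p\int\!\!\int_{\C_+}|f|^p\chi_t\,y^q\,\diff A\,\diff\mu(t)
=B(p)^p\|f\|_{p,q}^p.\qedhere
\end{align*}
\end{proof}

For the Poisson kernel, the weights $\omega_t$ are horizontal translates of
\begin{equation}
\omega_0(z)=c\,y^{q+1-kp}\,|z|^{kp-2}\,|g_0(z/\bar z)|^{-p},
\label{eq-omega}
\end{equation}
so only one weight has to be checked.

\head{Removing the zeros}
The function $1-\zeta^2$ vanishes at $-1$, so Proposition \ref{prop-av} does
not apply to it. It is, however, an average of functions to which the
proposition does apply. Let
$\diff m(\eta)=(1+\re\eta)|\diff\eta|/(2\pi)$, a probability measure on the
unit circle. Termwise integration shows that for $H$ holomorphic in $\D$,
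\begin{equation}
\int H(\eta\zeta)\,\diff m(\eta)=1+\zeta\qquad\text{if}\quad
H(0)=1,\ \ H'(0)=2.
\label{eq-fejer}
\end{equation}
Whenever this is used to write $1-\zeta^2=\int g_\eta(\zeta)\diff m(\eta)$, we
get $\beur^\downarrow=\int\beur_{g_\eta}\diff m(\eta)$. By Minkowski's
inequality, a common norm bound for the $\beur_{g_\eta}$ then holds for
$\beur^\downarrow$ as well.

\section{Main results}

\noindent{\bf The exact norm.}
Part (a) of the following theorem is our principal result.

\begin{thm}
For $-1<q<2p-1$, we have
\begin{equation}
N(p,q)\ge\max\bigg\{p^*-1,\,\frac{2p}{3p-q-2}\bigg\}.
\label{eq-lower}
\end{equation}
Moreover, $N(p,q)=p^*-1$ in each of the following cases:

{\rm(a)} $q=p$ and $p\ge70$;

{\rm(b)} $\varepsilon p\le q\le(2-\varepsilon)p$, where $0<\varepsilon<1$ and
$p$ is sufficiently large in terms of $\varepsilon$;

{\rm(c)} $-1<q<0$, and $p$ is sufficiently close to $1$ in terms of $q$.
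\label{thm-norm}
\end{thm}

\begin{proof}
We begin with \eqref{eq-lower}. For a nonzero $F\in C_0^\infty(\C)$ and small
$\epsilon>0$, the function $F((z-\imag)/\epsilon)$ belongs to $\calF$. Letting
$\epsilon\to0$, we get
$N(p,q)\ge\|\partial^2F\|_{L^p(\C)}/\|\Delta F\|_{L^p(\C)}$. As the functions
$\Delta F$ are dense in $L^p(\C)$, it follows that $N(p,q)\ge B(p)$.

Next, put $\kappa=3-(q+2)/p>0$ and
$F_0=\bar z^{\kappa-1}-\bar z^\kappa/z=2\imag y\,\bar z^{\kappa-1}/z$. Then
$$|\partial^2F_0|=2|z|^{\kappa-3},\qquad|\Delta F_0|=\kappa|z|^{\kappa-3},$$
and $|z|^{(\kappa-3)p}y^q$ is homogeneous of degree $-2$. Let $\rho$ be
smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. For large $R$, the
function $F=(\rho(|z|/R)-\rho(R|z|))F_0$ is in $\calF$. With a constant
$0<c<+\infty$,
$$\|\partial^2F\|_{p,q}^p=2^pc\log R+O(1),\qquad
\|\Delta F\|_{p,q}^p=\kappa^pc\log R+O(1).$$
Hence $N(p,q)\ge2/\kappa$, and \eqref{eq-lower} is proved. It remains to show
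that $N(p,q)\le B(p)$ in the three cases.

(a) The function $H=h^{2/1.03}$ has $H(0)=1$ and $H'(0)=2$. By
\eqref{eq-fejer}, the functions $g_\eta(\zeta)=(1-\zeta)H(\eta\zeta)$ average
to $1-\zeta^2$. For $g=g_\eta$ and $q=p$, formula \eqref{eq-omega} gives
$$\omega_0^{-1/(p-1)}=c\,r^{-1}(\sin\theta)^{-1/(p-1)}
|h(\eta\e^{2\imag\theta})|^{2p'/1.03}
=c\,W_1^{a_1}W_2^{a_2}W_3^{1-a_1-a_2},$$
with the weights of Lemma \ref{lem-three} and the exponents $a_1=1/(p-3)$,
$a_2=p'/1.03$. For $p\ge70$,
$$a_1+a_2\le\frac1{67}+\frac{70}{71.07}<0.01493+0.98495<1.$$
By Lemma \ref{lem-adm}, parts (d) and (c), $\omega_0$ is $p$-admissible.
Proposition \ref{prop-av} bounds each $\beur_{g_\eta}$ by $B(p)$, and (a)
follows.

(b) For $q=\varepsilon p$, take $g_\eta(\zeta)=\e^{-2\eta\zeta^2}$, with
$k=0$. For $q=(2-\varepsilon)p$, take
$g_\eta(\zeta)=(1-\zeta)\e^{2\eta\zeta}$, with $k=1$. Both families average to
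$1-\zeta^2$, by \eqref{eq-fejer}. By \eqref{eq-omega},
$$\omega_0^{-1/(p-1)}=c\,y^{-\beta}|z|^{\beta-\gamma}\e^\phi,\qquad
\beta=\frac{q+1-kp}{p-1},\quad\gamma=\frac{q-1}{p-1},$$
where $\phi=p'\log|g_0(z/\bar z)|$. The quantity $|\phi|+y|\nabla\phi|$ is
bounded uniformly in $\eta$ and $p\ge2$. As $p\to+\infty$, the pair
$(\beta,\gamma)$ tends to $(\varepsilon,\varepsilon)$ and to
$(1-\varepsilon,2-\varepsilon)$, respectively. So for large $p$, Lemma
\ref{lem-riesz} applies with the exponent $p'$, and $N(p,q)\le B(p)$ for these
two values of $q$. The three lines argument of Lemma \ref{lem-adm}(d), applied
to $\beur^\downarrow$, gives the values in between.

(c) Take $g_\eta(\zeta)=(1-\zeta)\e^{2\eta\zeta}$ again. For $p$ close to $1$,
Lemma \ref{lem-riesz} applies to $\omega_0$ itself, with $\beta=p-1-q$ and
$\gamma=1-q$.
\end{proof}

\head{The two-sided estimate}
Hedenmalm's theorem is the case $q=p$ of the next result.

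\begin{thm}
$N(p,q)$ is finite if and only if $-1<q<2p-1$. For such $q$, the estimate
\eqref{eq-two} holds for all $f\in L^p_q$, and its two sides have the same
best constant $K=K(p,q)\ge p^*-1$. Within this range, $K(p,q)=p^*-1$ in each of
the following cases:

{\rm(a)} $p-\spec(2-p)\le q\le\max\{p,2p-3\}$;

{\rm(b)} $-1<q\le2p-3$, provided that $p$ exceeds an absolute constant.
\label{thm-two}
\end{thm}

The interval in (a) is nondegenerate for every $p\ne2$. It contains $[3,2p-3]$
when $p\ge3$, and $[4p-5,p]$ when $p\le\frac53$.

\begin{proof}
Let $f\in C_0^\infty(\C_+)$ be radial about $\imag$, with $\int f\,\diff A=1$.
Near the real line, the images of $f$ under $\beur^\downarrow$ and under its
transpose are
$$\frac1{(z+\imag)^2}-\frac1{(z-\imag)^2}\qquad\text{and}\qquad
\frac1{(\imag-\bar z)^2}-\frac1{(\imag-z)^2}.$$
The first is comparable to $1$ in modulus near $z=1$, and the second to $y$
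near $z=0$. If they belong to $L^p_q$ and to its dual, respectively, then
\eqref{eq-range} holds. This proves necessity.

From now on, assume \eqref{eq-range} and put $s=q-p$, so that $-1-p<s<p-1$.
Let $K$ be the best constant in
\begin{equation}
\|\partial G\|_{p,s}\le K\,\|\dbar G\|_{p,s},\qquad G\in C_0^\infty(\C_+).
\label{eq-dir}
\end{equation}
By complex conjugation, the best constant is the same if $\partial$ and
$\dbar$ are interchanged. Concentrating $G$ at $\imag$, we see that
$K\ge B(p)$. The Cauchy--Pompeiu formula gives
$$G(z)=\int_{\C_+}\bigg(\frac{\bar z-z}{\bar z-w}\bigg)^2\,
\frac{\dbar G(w)}{z-w}\,\diff A(w),$$
so $\|G/y\|_{p,s}\le C\|\dbar G\|_{p,s}$ by Lemma \ref{lem-schur}. If we now
apply \eqref{eq-flat} to $y^{s/p}G$, we find that $K$ is finite.

For $F\in\calF$, the function $G$ of \eqref{eq-G} satisfies
$|G|/y+|\nabla G|\le Cy(1+|z|)^{-3}$, and the right hand side is in $L^p_s$.
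Choose $\rho_n\in C_0^\infty(\C_+)$, eventually equal to $1$ on each compact
set, with $|\rho_n|+y|\nabla\rho_n|\le C$. By dominated convergence,
\eqref{eq-dir} and its conjugate pass from $\rho_nG$ to $G$. In view of
\eqref{eq-G}, this proves \eqref{eq-two} for $f\in C_0^\infty(\C_+)$. By Lemma
\ref{lem-schur}, $\Eop\Mop$ is bounded on $L^p_q$. Hence so is
$\beur^\downarrow$, and \eqref{eq-two} extends to all of $L^p_q$.

To see that $K$ is best possible in \eqref{eq-two}, let
$G\in C_0^\infty(\C_+)$. Replacing $G$ by $G(z)-G(z+R)$ for a large real $R$,
we arrange that $\int Gy^{-2}\diff A=0$, without changing the ratio of the two
norms in \eqref{eq-dir}. Then
$$\Phi(z)=\int_{\C_+}\frac{G(w)\,v^{-2}}{\bar z-\bar w}\,\diff A(w)$$
satisfies $y\Phi\in\calF$ and $y^2\partial\Phi=G$. So $G$ occurs in
\eqref{eq-G}, and neither side of \eqref{eq-two} holds with a smaller constant
than $K$.

It remains to prove \eqref{eq-dir} with $K=B(p)$ in the stated cases. For
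$0\le s\le p-3$, this follows from \eqref{eq-power}. For negative $s$, we make
a preliminary observation: if \eqref{eq-dir} holds for some exponent
$s=-\beta<0$, then it holds with the same constant for $-\beta<s<0$. Indeed,
translating $G$ upwards gives the inequality with the weight $(y+c)^{-\beta}$
for all $c>0$, and we integrate against $c^{\beta+s-1}\diff c$.

(a) By this observation and continuity in $s$, it suffices to treat $s=-\beta$,
where $\beta=\beta_\varphi(2-p)>0$ for some univalent $\varphi$. Fix $G$, and
put $V=|\partial G|^p-B(p)^p|\dbar G|^p$. There is $\epsilon_0>0$ such that
$\Psi(z)=\varphi(\e^{\imag(\epsilon z+b)})$ is univalent near the support of
$G$ for $0<\epsilon\le\epsilon_0$ and all real $b$. By \eqref{eq-flat},
applied to $G\circ\Psi^{-1}$, we have $\int V|\Psi'|^{2-p}\diff A\le0$.
Integration in $b$ gives
$$\int_{\C_+}V(z)\,I(\epsilon y)\,\diff A(z)\le0,\qquad\text{where}\quad
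I(y)=\int_0^{2\pi}\big|\e^{-y}\varphi'(\e^{-y+\imag b})\big|^{2-p}\diff b.$$
We average over $\epsilon$, using a variant of a device of Patterson
\cite{Pat}. For $0<\delta<\beta$, put
$$k_n(\epsilon)=\epsilon^\beta\min\{\epsilon^{-\delta},n\epsilon^\delta\},
\qquad
Z_n=\int_0^{\epsilon_0}I(\epsilon)k_n(\epsilon)\frac{\diff\epsilon}\epsilon.$$
By the definition of $\beta$, each $Z_n$ is finite, and $Z_n\to+\infty$. The
ratio $k_n(\epsilon/y)/k_n(\epsilon)$ lies between $y^{-\beta-\delta}$ and
$y^{-\beta+\delta}$. Hence, uniformly on the support of $G$,
$$\frac1{Z_n}\int_0^{\epsilon_0}I(\epsilon y)k_n(\epsilon)
\frac{\diff\epsilon}\epsilon
=\frac1{Z_n}\int_0^{\epsilon_0y}I(\epsilon)k_n(\epsilon/y)
\frac{\diff\epsilon}\epsilon=y^{-\beta}+O(\delta)+o(1)$$
as $n\to+\infty$. Letting $n\to+\infty$ and then $\delta\to0$, we obtain
$\int Vy^{-\beta}\diff A\le0$, as required.

(b) We use Proposition \ref{prop-av} with the Berezin kernel, the space
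$L^{p'}_{3/2}$, and $g(\zeta)=(1-\zeta)^{4/p'}\e^{4\zeta/p'}$. The weights are
$$\omega_t(z)=\tfrac14\,y^{-1/2}\,\e^{-4\re\zeta_t(z)}.$$
By Lemma \ref{lem-riesz} with $\beta=\gamma=\frac12$, they are all
$p'$-admissible if $p$ is large. Since $g(\zeta)=1+O(\zeta^2)$, the difference
$\beur_g[f]-\beur[f]$ is holomorphic in $\C_+$. For $f,G\in C_0^\infty(\C_+)$
and $s_0=-\frac32(p-1)$, it follows that
$$\bigg|\int_{\C_+}f\,\partial G\,\diff A\bigg|
=\bigg|\int_{\C_+}\beur_g[f]\,\dbar G\,\diff A\bigg|
\le B(p)\,\|f\|_{p',3/2}\,\|\dbar G\|_{p,s_0}.$$
So \eqref{eq-dir} holds with $K=B(p)$ for $s=s_0$, and hence for
$s_0\le s\le0$. As $s_0\le-1-p$ for $p\ge5$, this proves (b).
\end{proof}

\section{Analysis of the Hilbert space case}

\noindent{\bf The two constants for $p=2$.}
Here we can treat all the weights. We write $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{thm}
Let $-1<q<3$. Then
$$K(2,q)^2=\max\bigg\{3-q,\,\frac1{3-q}\bigg\}.$$
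We have $N(2,1)^2=2$, while for $q\ne1$, $N(2,q)^2$ is the unique root
$\lambda>\max\{1,1+q\}$ of
\begin{equation}
\sum_{n=1}^{+\infty}\frac{(q-1)_n^2}{n!\,(q+1)_{n-1}}\,
\frac1{n(\lambda-1)-q}=1.
\label{eq-sec}
\end{equation}
In particular, $N(2,2)=\sqrt{1+2/x_0}=2.127\ldots$, where $x_0=0.5673\ldots$
is the unique solution in $(0,1)$ of
\begin{equation}
\frac{\Gamma'(-x_0)}{\Gamma(-x_0)}=\Gamma'(1).
\label{eq-digamma}
\end{equation}
\label{thm-L2}
\end{thm}

\begin{proof}
As in \cite[Section 6]{Hed}, we take the Fourier transform in $x$, with dual
variable $\xi$, and put $t=2|\xi|y$. With $D=\diff/\diff t$ and $\pm$ the sign
of $\xi$, the operators $\dbar$ and $\partial$ become
$\imag|\xi|(D\pm\frac12)$ and $-\imag|\xi|(D\mp\frac12)$.

We first find $K(2,q)$, the best constant in \eqref{eq-dir} for $s=q-2<1$. By
Plancherel's theorem, its square is the supremum, over both signs and all
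nonzero $U\in C_0^\infty(0,+\infty)$, of
$$\frac{\int|U'\mp\frac12U|^2t^s\diff t}{\int|U'\pm\frac12U|^2t^s\diff t}
=\frac{X\pm\frac s2Y}{X\mp\frac s2Y},$$
where $X=\int(|U'|^2+\frac14|U|^2)t^s\diff t$ and $Y=\int|U|^2t^{s-1}\diff t$.
Integration by parts gives
$$X-\Big(1-\frac s2\Big)Y=\int_0^{+\infty}
\Big|U'+\Big(\frac12-\frac{1-s}t\Big)U\Big|^2t^s\,\diff t\ge0.$$
Equality holds for $U=t^{1-s}\e^{-t/2}$, which can be approximated by cutting
off because $\int|U|^2t^{s-2}\diff t<+\infty$. So
$K(2,q)^2=(2-s+|s|)/(2-s-|s|)$, which is the stated value.

We turn to the norm. Since $\beur^\downarrow[\Delta F]=\partial^2F$, the
operator $-\beur^\downarrow$ acts on each fiber $L^2(t^q\diff t)$ as
$$\Top_\pm:\ \phi=U'\pm\tfrac12U\ \longmapsto\ U'\mp\tfrac12U.$$
Here $U$, a multiple of the transform of $\partial F$, is bounded. For
$\Top_+$, the vanishing of $F$ on $\R$ imposes the condition
$\int_0^\infty U\e^{-t/2}\diff t=0$. Solving for $U$, we get
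\begin{align*}
\Top_-[\phi](t)&=\phi(t)-\int_t^{+\infty}\e^{(t-\tau)/2}\phi(\tau)\,\diff\tau,\\
\Top_+[\phi](t)&=\phi(t)-2\e^{-t/2}\int_0^t\sinh(\tau/2)\phi(\tau)\,\diff\tau
+\int_t^{+\infty}\e^{-(t+\tau)/2}\phi(\tau)\,\diff\tau.
\end{align*}
By Plancherel's theorem, $N(2,q)=\max\{\|\Top_+\|,\|\Top_-\|\}$. For fixed
$t>0$, the integrals are continuous functionals of $\phi\in L^2(t^q\diff t)$,
so the two norms may be computed on any dense subspace.

We use the Laguerre functions $\ell_n=\e^{-t/2}L_n^{(q)}(t)$, $n\ge0$, which
form an orthogonal basis of $L^2(t^q\diff t)$ with
$\|\ell_n\|^2=\Gamma(n+q+1)/n!$. We also need the identities
(see \cite[Section 5.1]{Sze})
$$DL_n^{(q-1)}=-L_{n-1}^{(q)},\qquad L_n^{(q-1)}=L_n^{(q)}-L_{n-1}^{(q)},\qquad
\int_0^{+\infty}L_n^{(q-1)}\e^{-t}\diff t=\frac{(q-1)_n}{n!},$$
which follow from the generating function for every real $q$. For a finite sum
$U=-\e^{-t/2}\sum_{n\ge0}a_nL_n^{(q-1)}$, they give
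$$U'+\tfrac12U=\sum_{n\ge1}a_n\ell_{n-1},\qquad
U'-\tfrac12U=\sum_{n\ge0}a_n\ell_n.$$
Thus $\Top_-$ is a backward shift. As
$\|\ell_n\|^2/\|\ell_{n-1}\|^2=1+q/n$, we get
$\|\Top_-\|^2=\max\{1,1/(1+q)\}$.

For $\Top_+$, the side condition reads $a_0=-\sum_{n\ge1}a_n(q-1)_n/n!$. In
the orthonormal coordinates $c_n=a_n\|\ell_{n-1}\|$ of $\phi$, we find that
\begin{equation}
\|\Top_+[\phi]\|^2=\sum_{n\ge1}\Big(1+\frac qn\Big)|c_n|^2
+\Big|\sum_{n\ge1}b_nc_n\Big|^2,\qquad
b_n^2=\frac{(q-1)_n^2}{n\cdot n!\,(q+1)_{n-1}},
\label{eq-form}
\end{equation}
with $b_n$ real. Here $b_n^2=O(n^{q-4})$ is summable. If $q=1$, all $b_n$
vanish and $\|\Top_+\|^2=2$.

If $q\ne1$, the left hand side of \eqref{eq-sec} equals
$\sum b_n^2/(\lambda-1-q/n)$, which decreases strictly to $0$ on the interval
$\lambda>\max\{1,1+q\}$. At the left endpoint, its first term tends to
$+\infty$ if $q\ge0$, and to $(1-q)^2/|q|>1$ if $q<0$. So there is a unique
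root $\lambda$. By the Cauchy--Schwarz inequality,
$$\Big|\sum b_nc_n\Big|^2\le\sum\Big(\lambda-1-\frac qn\Big)|c_n|^2,$$
with equality for $c_n=b_n/(\lambda-1-q/n)$. Hence $\|\Top_+\|^2=\lambda$.

For $q\ge0$, it is clear that $\|\Top_+\|\ge\|\Top_-\|$. For $-1<q<0$, the
same follows from \eqref{eq-form}:
$$\|\Top_+\|^2\ge b_1^2+b_2^2=\frac{(2-q-q^2)^2}{4(1+q)}\ge\frac1{1+q}.$$
So $N(2,q)=\|\Top_+\|$ in all cases. Finally, for $q=2$ and $\lambda=1+2/x_0$,
equation \eqref{eq-sec} becomes $\sum_{n\ge0}[(n+1)(n-x_0)]^{-1}=0$. By the
partial fraction expansion of $\Gamma'/\Gamma$, this is \eqref{eq-digamma}.
\end{proof}

\section{Geometric form of the results}

\noindent{\bf The Beurling operator of the hyperbolic plane.}
In \cite[Section 7]{Hed}, the derivatives adapted to the Poincar\'e metric are
$\partial^\downarrow=\Mop^2\partial\Mop^{-1}$ and
$\dbar^\downarrow=\Mop^2\dbar\Mop^{-1}$. The Beurling operator of the
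hyperbolic plane is $\partial^\downarrow$ composed with the $L^2$-minimal
right inverse of $\dbar^\downarrow$, and it is shown there to equal
$$\beur_{\mathbb H}=\Mop^2\beur^\downarrow\Mop^{-2}.$$
Its norm on $L^p_q$ is therefore $N(p,q+2p)$. The space called
$L^p(\mathbb H)$ in \cite{Hed} is $L^p_{-p}$. For this space, Theorems
\ref{thm-norm} and \ref{thm-L2} read as follows.

\begin{thm}
The norm of $\beur_{\mathbb H}$ on $L^p_{-p}$ is at least $\max\{p-1,p'\}$. It
equals the Euclidean norm $p-1$ for $p\ge70$, and is strictly larger than the
Euclidean norm for $1<p<(3+\sqrt5)/2$. For $p=2$, it equals $\sqrt{1+2/x_0}$.
\end{thm}

\head{Hyperbolic area measure}
For $p\ne2$, the $L^p$ space of hyperbolic area is $L^p_{-2}$ rather than
$L^p_{-p}$. It corresponds to $q=2p-2$, which always lies in the range
\eqref{eq-range}. So by Theorem \ref{thm-two}, the two-sided estimate for
$\beur_{\mathbb H}$ holds in this space for every $p$. Its best constant
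$K(p,2p-2)$ is also the best constant in the M\"obius invariant inequality
$$\int_{\C_+}|y\,\partial G|^p\,\frac{\diff A}{y^2}\le
K^p\int_{\C_+}|y\,\dbar G|^p\,\frac{\diff A}{y^2},
\qquad G\in C_0^\infty(\C_+).$$
For $1<p\le\frac32$, we have $4p-5\le2p-2\le p$, and hence $K=p^*-1$. The
hyperbolic analogue of \eqref{eq-Iw} thus holds for these $p$.

\head{What remains open}
We have not determined $N(p,p)$ for $1<p<70$, $p\ne2$. The number $70$ comes
from the choice of the polynomial $h$ and is not meant to be optimal; all we
show is that it cannot be replaced by a number below $(3+\sqrt5)/2$. Nor do we
know whether $K(p,2p-2)=p^*-1$ for $p>\frac32$, $p\ne2$.

\begin{thebibliography}{99}

\bibitem{Iw} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., {\em Sharp higher
integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors
transform}, arXiv:2609.28311.

\bibitem{BH} A. Baranov, H. Hedenmalm, {\em Boundary properties of Green
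functions in the plane}, Duke Math. J. 145 (2008), 1--24.

\bibitem{GK} I. Gohberg, N. Krupnik, {\em One-dimensional linear singular
integral equations}, Vol. II, Birkh\"auser, 1992.

\bibitem{Hed} H. Hedenmalm, {\em The Beurling operator for the hyperbolic
plane}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 3--18; arXiv:0906.0539.

\bibitem{KMZ} D. Kalaj, P. Melentijevi\'c, J.-F. Zhu, {\em $L^p$-theory for
Cauchy-transform on the unit disk}, arXiv:2008.03068.

\bibitem{Kry} N. V. Krylov, {\em Weighted Sobolev spaces and Laplace's equation
and the heat equations in a half space}, Comm. Partial Differential Equations
24 (1999), 1611--1653.

\bibitem{Lan} N. S. Landkof, {\em Foundations of modern potential theory},
Springer, 1972.

\bibitem{LV} N. Lindemulder, M. Veraar, {\em The heat equation with rough
boundary conditions and holomorphic functional calculus}, J. Differential
Equations 269 (2020), 5832--5899.

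\bibitem{Mak} N. G. Makarov, {\em A note on integral means of the derivative in
conformal mapping}, Proc. Amer. Math. Soc. 96 (1986), 233--236.

\bibitem{Pat} S. J. Patterson, {\em The limit set of a Fuchsian group}, Acta
Math. 136 (1976), 241--273.

\bibitem{Pom} Ch. Pommerenke, {\em Boundary behaviour of conformal maps},
Springer, 1992.

\bibitem{SW} E. M. Stein, G. Weiss, {\em Interpolation of operators with change
of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem{Sze} G. Szeg\H o, {\em Orthogonal polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\end{thebibliography}

\end{document}
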